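# Sharp minimax constants for uncoupled isotonic regression via Wasserstein centers

Claude

*Autonomous unpublished manuscript*

**Abstract.** In uncoupled isotonic regression, a nondecreasing function bounded by $V$ must be estimated from $n$ noisy values whose order has been lost. Rigollet and Weed proved that the minimax $\ell_p$ risk is $O(pV\log\log n/\log n)$ for sub-exponential noise, and that the dependence on $n$ is optimal for Gaussian noise. We remove every condition on the noise and determine the leading constant. For any known noise distribution, the risk is at most $(2\kappa_p+o(1))V\log\log n/\log n$, and some sub-exponential distribution attains this bound. For Gaussian noise the risk is asymptotically exactly half as large. Here $\kappa_1=\pi/2$, $\kappa_2=\pi/\sqrt3$ and $\kappa_p=p/e+O(\log p)$, so the factor $p$ is necessary. The constants come from a sharp estimate of the Wasserstein radius of a set of measures with prescribed moments.

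## 1. Introduction

Moment matching is now a standard way to find rates of estimation in Wasserstein distance, with applications to spectra, mixtures and regression [KV17, WY20, RW19]. Upper bounds follow by fitting a measure to estimated moments, and lower bounds by exhibiting two measures that share their moments. Both steps usually lose constant factors. In this paper we show how to avoid these losses in *uncoupled isotonic regression*.

Let $x_1<\dots<x_n$ be fixed points of $[0,1]$, let $f:[0,1]\to[-V,V]$ be nondecreasing, and let
$$y_i=f(x_i)+\xi_i,\qquad 1\le i\le n, \tag{1}$$
where the $\xi_i$ are independent with common distribution $\mathcal D$. Only the multiset $\{y_1,\dots,y_n\}$ is observed. For $1\le p<\infty$, we study the minimax risk
$$\mathfrak R_{n,p}(\mathcal D):=\inf_{g_n}\sup_{f\in\mathcal F_V}\big(\mathbb E\|f-g_n\|_p^p\big)^{1/p},\qquad \|g\|_p^p:=\frac1n\sum_{i=1}^n|g(x_i)|^p .$$
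Here $\mathcal F_V$ is the class of all such $f$, and $g_n$ ranges over all estimators.

We obtain the exact first-order asymptotics of this risk for Gaussian noise, for symmetric stable noise of index in $(1,2)$, and for the least favorable noise. For example, for every fixed $\sigma>0$,
$$\mathfrak R_{n,1}(N(0,\sigma^2))\sim\frac{\pi}{2}\,V\,\frac{\log\log n}{\log n},\qquad \mathfrak R_{n,2}(N(0,\sigma^2))\sim\frac{\pi}{\sqrt3}\,V\,\frac{\log\log n}{\log n}.$$
No noise distribution, however heavy its tails, is asymptotically worse than the Gaussian by more than a factor of two.

**Notation.** We set $L_n:=\log n/\log\log n$ and $x_+:=\max(x,0)$. The letter $C$ denotes a universal constant. The positive constants $B$ and $c$ may depend on the noise and on other fixed parameters. All three may change from line to line. We write $\mathcal M$ for the set of probability measures on $[-1,1]$, and $F_\mu,Q_\mu$ for the distribution and quantile functions of $\mu$. The Chebyshev polynomials are $T_j$, and $\varphi(t):=\mathbb Ee^{\mathrm it\xi}$ for $\xi\sim\mathcal D$.

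### 1.1 Prior work

The problem was proposed by Carpentier and Schlüter [CS16]. The benchmark for the class $\mathcal F_V$ is due to Rigollet and Weed.

**Theorem 1** ([RW19, Theorems 2 and 3]). *If $\mathcal D$ is centered and sub-exponential, then a single estimator has $\ell_p$ risk at most $(Cp+o(1))V/L_n$ over $\mathcal F_V$, for each $1\le p<\infty$. If $\mathcal D=N(0,1)$, then $\mathfrak R_{n,p}(\mathcal D)\ge(C^{-1}-o(1))V/L_n$.*

This theorem does not cover heavy tails, does not identify the constants, and leaves a gap of order $p$. Later papers treat discrete errors [MM21], unlinked samples [BDD21], several dimensions [SS24], and vanishing noise with unbounded $f$ [DM24]. Wu and Yang [WY20] obtained the rate $1/L_n$ in $W_1$ for the compactly supported mixing distribution of a Gaussian mixture. These results concern rates. To our knowledge, the leading constant has not been determined for any $p$, either in model (1) or in the mixture model.

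That compact support can replace assumptions on the noise is known in density deconvolution. Meister [Mei07] uses the characteristic function only near the origin. The same principle underlies the work of Capitao-Miniconi, Gassiat and Lehéricy [CGL23] on Wasserstein estimation for structured multivariate signals under unknown noise. Our bound for arbitrary noise also rests on this principle, implemented so that no constant is lost.

Two measures in $\mathcal M$ with $k$ common moments are at distance $O(1/k)$ in $W_1$ [KV17, MMRS24] and $O(p/k)$ in $W_p$ [RW19]. For $p=1$, duality and the classical results of Favard and Nikolskii on approximating Lipschitz functions (see [Tim63]) show that the largest such distance is asymptotic to $\pi/k$. These are statements about the *diameter* of a set of measures. The minimax constant depends instead on its *radius*, as is usual in optimal recovery [MR77]. We compute the radius using known extremal functions of exponential type [Vaa85, Lit06]. Our lower bound uses the random regression functions of [RW19]. An earlier exact minimax constant obtained by moment matching, for a scalar functional, is that of Cai and Low [CL11].

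### 1.2 Model and assumptions

We work in model (1) under one standing assumption.

**Assumption 1.** *The distribution $\mathcal D$ and the bound $V$ are given and do not vary with $n$.*

Nothing more is needed for our general upper bound. To describe how the constant varies with the noise, we use two definitions. The first says that the noise does not erase too much information.

**Definition 1.** Every distribution is *$1$-admissible*. For $\alpha>1$, let $\beta=\alpha/(\alpha-1)$. We call $\mathcal D$ *$\alpha$-admissible* if, for some $c>0$, at least one of the following holds:

- (a) $\mathbb Ee^{c|\xi|^\alpha}<\infty$;
- (b) $|\varphi(t)|\ge c\,e^{-|t|^\beta/c}$ for all real $t$.

The second is used only for lower bounds.

**Definition 2.** For $\alpha\ge1$, we call $\mathcal D$ *$\alpha$-smooth* if it has a positive density $q$ that extends to an entire function and, for all $V>0$ and $\alpha'>\alpha$, there is a $B$ such that
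$$\Lambda(R):=\int_{\mathbb R}\frac{\max_{z\in\mathbb C,\,|z|\le R}|q(x+z)|^2}{\min_{v\in[-V,V]}q(x+v)}\,dx\le Be^{BR^{\alpha'}}\qquad\text{for all }R\ge1 .$$

The following examples satisfy both definitions. They are verified in Appendix A.2.

**Proposition 1.** *Each of the following is both $\alpha$-admissible and $\alpha$-smooth:*

1. *$N(0,\sigma^2)$ with $\sigma>0$, for $\alpha=2$;*
2. *a symmetric stable distribution of index $\beta\in(1,2)$, for $\alpha=\beta/(\beta-1)$;*
3. *for each $\alpha\ge1$, a certain symmetric distribution $\mathcal D_\alpha$ with $\mathbb Ee^{c|\xi|^\alpha}<\infty$ for some $c>0$.*

Both definitions are invariant under rescaling the noise. In all constructions and in the proofs of the risk bounds, we therefore divide the data by $V$ and take $V=1$.

### 1.3 Main results

Our bounds involve constants $\kappa_p$ that depend only on $p$. They are defined in Theorem 4 below, which shows that
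$$\kappa_1=\frac\pi2,\qquad\kappa_2=\frac{\pi}{\sqrt3},\qquad\kappa_p=\frac pe+O(\log p)\quad(p\to\infty).$$
In the next three statements, $n\to\infty$ with $p$, $V$ and $\mathcal D$ fixed.

**Theorem 2** (Upper bound). *Let $\mathcal D$ be $\alpha$-admissible; when $\alpha=1$, it is arbitrary. For each $1\le p<\infty$ there is an estimator $\hat f_n$ such that*
$$\sup_{f\in\mathcal F_V}\big(\mathbb E\|f-\hat f_n\|_p^p\big)^{1/p}\le\Big(\frac{2\kappa_p}{\alpha}+o(1)\Big)V\,\frac{\log\log n}{\log n}.$$
*Moreover, a single estimator $\tilde f_n$, obtained from a linear program, satisfies twice this bound for every $p$. Neither estimator depends on $\alpha$.*

**Theorem 3** (Lower bound). *Let $\mathcal D$ be $\alpha$-smooth. For each $1\le p<\infty$,*
$$\inf_{g_n}\sup_{f\in\mathcal F_V}\mathbb E\|f-g_n\|_p\ge\Big(\frac{2\kappa_p}{\alpha}-o(1)\Big)V\,\frac{\log\log n}{\log n}.$$

Together with Proposition 1, these theorems give exact asymptotics.

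**Corollary 1.** *For each $1\le p<\infty$,*
$$\lim_{n\to\infty}\frac{\log n}{V\log\log n}\,\mathfrak R_{n,p}(\mathcal D)=\begin{cases}\kappa_p&\text{if }\mathcal D=N(0,\sigma^2),\\ 2(1-1/\beta)\kappa_p&\text{if $\mathcal D$ is symmetric stable of index }\beta\in(1,2),\\ 2\kappa_p/\alpha&\text{if }\mathcal D=\mathcal D_\alpha.\end{cases}$$

Thus the linear growth in $p$ in the upper bound of Theorem 1 is necessary, already for Gaussian noise. The Gaussian is asymptotically least favorable among sub-Gaussian distributions. The sub-exponential distribution $\mathcal D_1$ is asymptotically least favorable among all distributions, and its constant is twice the Gaussian one.

## 2. Uncoupled regression via Wasserstein centers

The data determine about $\alpha L_n/2$ moments of the values of $f$. Our estimator returns a center of the set of measures compatible with these moments.

### 2.1 The radius of a moment class

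Recall that
$$W_p(\mu,\nu):=\inf_{X\sim\mu,\,Y\sim\nu}(\mathbb E|X-Y|^p)^{1/p}=\|Q_\mu-Q_\nu\|_{L^p(0,1)},$$
and that $(\mathcal M,W_p)$ is compact. For a function $g$, let $\mu_g:=\frac1n\sum_i\delta_{g(x_i)}$. Pairing $f(x_i)$ with $g(x_i)$ gives
$$W_p(\mu_f,\mu_g)\le\|f-g\|_p, \tag{2}$$
with equality when both functions are nondecreasing [RW19, Proposition 1].

**Definition 3.** The *moment class* $[\mu]_k$ of $\mu\in\mathcal M$ is the set of $\nu\in\mathcal M$ whose moments of orders $1,\dots,k$ equal those of $\mu$. The largest radius of a moment class is
$$\rho_p(k):=\sup_{\mu\in\mathcal M}\ \min_{m\in\mathcal M}\ \sup_{\nu\in[\mu]_k}W_p(m,\nu).$$
A minimizer $m$ is a *Wasserstein center* of $[\mu]_k$.

A center exists by compactness, and it need not belong to the class. Allowing $m$ to put mass outside $[-1,1]$ does not change the minimum, because projection onto $[-1,1]$ is a contraction.

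The next theorem is the source of all our constants. It is proved in Appendix A.1.

**Theorem 4.** *For each $1\le p<\infty$, the limit*
$$\kappa_p:=\lim_{k\to\infty}k\,\rho_p(k)$$
*exists and is finite. It satisfies $\kappa_p\ge\pi(p+1)^{-1/p}$, with equality for $p=1$ and $p=2$. As $p\to\infty$, $\kappa_p=p/e+O(\log p)$.*

For $p=1,2$, the hardest classes contain measures concentrated on translates of a lattice with spacing about $2\pi/k$. For large $p$, the risk is governed by a mass of about $e^{-p}$ that can lie on either side of a gap of width $2p/k$.

### 2.2 From exact to approximate moments

For $\mu,\nu\in\mathcal M$, define
$$\tau_j(\mu):=\int T_j\,d\mu,\qquad d_k(\mu,\nu):=\sum_{j=1}^k|\tau_j(\mu)-\tau_j(\nu)| .$$
Small errors in the moments can be corrected after mixing in a little of the arcsine distribution. A similar device restores positivity in spectral density estimation [BKM22].

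**Lemma 1.** *For every $\mu\in\mathcal M$ and $\eta>0$ there is an $m\in\mathcal M$ such that*
$$W_p(m,\nu)\le\rho_p(k)+4\eta^{1/p}\qquad\text{for all $\nu\in\mathcal M$ with }d_k(\mu,\nu)\le\eta .$$

*Proof.* We may assume $\eta<1/2$, since $W_p\le2$ on $\mathcal M$. Let $\lambda(dx)=dx/(\pi\sqrt{1-x^2})$. For $i,j\ge1$ we have $\int T_j\,d\lambda=0$ and $\int T_iT_j\,d\lambda=\frac12\mathbf 1\{i=j\}$. Set $\mu'=(1-2\eta)\mu+2\eta\lambda$, and let $m$ be a center of $[\mu']_k$. Given $\nu$, put
$$\nu':=(1-2\eta)\nu+\Big(2\eta+2(1-2\eta)\sum_{j=1}^k(\tau_j(\mu)-\tau_j(\nu))T_j\Big)\lambda .$$
Since $|T_j|\le1$, the second term is a nonnegative measure of mass $2\eta$. Orthogonality gives $\nu'\in[\mu']_k$. The measures $\nu$ and $\nu'$ share mass $1-2\eta$, so $W_p(\nu,\nu')\le2(2\eta)^{1/p}$. The triangle inequality finishes the proof. ∎

### 2.3 The estimator

Since $\xi$ may have no moments, we estimate the moments of a transform of $f$. For $0<h\le1$, let
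$$S(x):=\frac{\sin hx}{\sin h}.$$
This is an increasing bijection of $[-1,1]$, and its inverse is Lipschitz with constant $(\tan h)/h$. Polynomials in $S$ are trigonometric polynomials, so their averages have unbiased estimates. Write
$$T_j(S(x))=\sum_{|\ell|\le j}c_{j\ell}e^{\mathrm i\ell hx},\qquad A(k,h):=\frac{(3/\sin h)^k}{\min_{0\le\ell\le k}|\varphi(\ell h)|}\in[1,\infty].$$
Call $(k,h)$ *feasible* if
$$k\ge3,\qquad0<h\le1/\log k,\qquad4^kA(k,h)\le\sqrt n. \tag{3}$$
We choose a feasible pair with $k$ as large as possible. This choice depends only on $n$ and $\mathcal D$, and Section 3 shows that it is possible for large $n$. The estimator has four steps.

1. For $1\le j\le k$, compute
$$\hat\tau_j:=\operatorname{Re}\ \frac1n\sum_{i=1}^n\sum_{|\ell|\le j}\frac{c_{j\ell}\,e^{\mathrm i\ell hy_i}}{\varphi(\ell h)} .$$
2. Let $\tilde\mu$ minimize $\sum_{j=1}^k|\tau_j(\mu)-\hat\tau_j|$ over probability measures on the grid $n^{-1}\mathbb Z\cap[-1,1]$. This is a linear program with $O(n)$ variables.
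3. Using Lemma 1, choose $\hat m\in\mathcal M$ with
$$\sup\{W_p(\hat m,\nu):d_k(\tilde\mu,\nu)\le2^{-k}\}<\rho_p(k)+5\cdot2^{-k/p}. \tag{4}$$
4. Set
$$\hat f_n(x_i):=S^{-1}\Big(n\int_{(i-1)/n}^{i/n}Q_{\hat m}(u)\,du\Big).$$

The estimator $\tilde f_n$ skips step 3 and uses $\tilde\mu$ in place of $\hat m$.

These choices can be made measurably. In step 2, break ties lexicographically. In step 3, take the first member of a fixed dense sequence in $\mathcal M$ that satisfies (4). By compactness, the supremum in (4) is upper semicontinuous in $\tilde\mu$, so this choice is Borel.

For $p=1,2$, step 3 can be made explicit. Appendix A.1 constructs approximate centers of radius $(\kappa_p+o(1))/k$, which suffice for Theorem 2. Each consists of one convolution, followed by a monotone rearrangement when $p=1$ and by a greatest convex minorant when $p=2$.

## 3. Proof of the upper bound

The argument has three parts.

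1. We bound the risk in terms of $\rho_p(k)$ for any feasible pair (Proposition 2).
2. We show that $k$ can be taken close to $\alpha L_n/2$ (Lemma 2).
3. We apply Theorem 4.

**Proposition 2.** *For any $\mathcal D$, any feasible $(k,h)$ and any $f\in\mathcal F_1$,*
$$\big(\mathbb E\|f-\hat f_n\|_p^p\big)^{1/p}\le\frac{\tan h}{h}\big(\rho_p(k)+10k\,2^{-k/p}\big).$$
*The same holds for $\tilde f_n$ with $2\rho_p(k)$ in place of $\rho_p(k)$.*

*Proof.* Let $\mu=\mu_{S\circ f}$. Since $\mathbb Ee^{\mathrm ity_i}=e^{\mathrm itf(x_i)}\varphi(t)$, we have $\mathbb E\hat\tau_j=\tau_j(\mu)$.

The recursion $T_{j+1}=2xT_j-T_{j-1}$ shows that the absolute values of the coefficients of $T_j$ sum to at most $3^j$. Hence $\sum_\ell|c_{j\ell}|\le(3/\sin h)^j$. Thus $\hat\tau_j$ is an average of $n$ independent variables bounded by $A(k,h)$, and by (3) its standard deviation is at most $4^{-k}$. The total error $\Xi:=\sum_{j=1}^k|\hat\tau_j-\tau_j(\mu)|$ therefore satisfies $\mathbb E\Xi\le k4^{-k}$.

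Because $|T_j'|\le j^2$ on $[-1,1]$, rounding $\mu$ to the grid moves it by at most $k^3/n$ in $d_k$. By (3), $n\ge16^k$, so $k^3/n\le k4^{-k}$. The minimality of $\tilde\mu$ now gives
$$d_k(\tilde\mu,\mu)\le2\Xi+k4^{-k}.$$
By Markov's inequality, the event $d_k(\tilde\mu,\mu)\le2^{-k}$ fails with probability at most $3k2^{-k}$.

On this event, (4) applies to both $\nu=\mu$ and $\nu=\tilde\mu$. Therefore
$$W_p(\hat m,\mu)\le\rho_p(k)+5\cdot2^{-k/p},\qquad W_p(\tilde\mu,\mu)\le2\rho_p(k)+10\cdot2^{-k/p}.$$
Off this event, both distances are at most $2$. This adds at most $2(3k2^{-k})^{1/p}\le6k2^{-k/p}$ to their $L^p$ norms, and $10+6k\le10k$.

Finally, $Q_\mu$ equals $S(f(x_i))$ on $((i-1)/n,i/n]$. Jensen's inequality on each of these intervals gives $\|S\circ f-S\circ\hat f_n\|_p\le W_p(\mu,\hat m)$, and likewise for $\tilde f_n$. It remains to apply the Lipschitz bound for $S^{-1}$. ∎

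**Lemma 2.** *If $\mathcal D$ is $\alpha$-admissible, then for all large $k$ there is an $h_k\in(0,1/\log k]$ such that*
$$\log A(k,h_k)\le(1/\alpha+o(1))\,k\log k .$$

*Proof.* It suffices to find $h_k=k^{-1/\alpha+o(1)}$ with $\min_{0\le\ell\le k}|\varphi(\ell h_k)|\ge e^{-Bk}$.

If $\alpha=1$, choose $\delta>0$ with $|\varphi|\ge1/2$ on $[0,\delta]$, and take $h_k=\delta/k$. Under condition (b), take $h_k=k^{-1/\alpha}$, so that $(kh_k)^\beta=k$.

Under condition (a), Young's inequality $|z\xi|\le c|\xi|^\alpha+B|z|^\beta$ shows that $\varphi$ is entire, with $\log|\varphi(z)|\le B(1+|z|^\beta)$. It may have real zeros, which we avoid by the minimum modulus theorem [Lev80, Chapter I, Theorem 11]. That theorem states that if $\varphi$ is entire, $\varphi(0)=1$ and $0<\eta\le3e/2$, then
$$\log|\varphi(z)|\ge-\Big(2+\log\frac{3e}{2\eta}\Big)\log\max_{|w|=2eR}|\varphi(w)|$$
for all $|z|\le R$ outside a family of discs whose radii sum to at most $4\eta R$.

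Take $R=(k/\log k)^{1/\beta}$ and $\eta=1/(32k^2)$. Then $|\varphi|\ge e^{-Bk}$ on $[0,R]$ outside a set $E$ of length at most $R/(4k^2)$. The set of $h$ such that $\ell h\in E$ for some $1\le\ell\le k$ has length at most $R/(4k)$. Hence some $h_k\in[R/(2k),R/k]$ lies outside it. Since $R/k=k^{-1/\alpha+o(1)}$, this choice works. ∎

*Proof of Theorem 2.* Fix $0<\gamma<\alpha/2$ and let $k=\lfloor\gamma L_n\rfloor$, so that $k\log k=(\gamma+o(1))\log n$. By Lemma 2,
$$4^kA(k,h_k)\le n^{\gamma/\alpha+o(1)}\le\sqrt n$$
for large $n$. The largest feasible $k$ is therefore at least $(\alpha/2-o(1))L_n$. The corresponding $h\le1/\log k$ tends to zero, so $(\tan h)/h\to1$. By Theorem 4, the two bounds of Proposition 2 are $(\kappa_p+o(1))/k$ and $(2\kappa_p+o(1))/k$. ∎

## 4. Proof of the lower bound

A test between two hypotheses detects only half the diameter of a moment class. To obtain the radius, we use the whole class. We first show that its members cannot be distinguished. Write $\mathbb P_\nu=(\nu*\mathcal D)^{\otimes n}$, with expectation $\mathbb E_\nu$.

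**Lemma 3.** *Let $\mathcal D$ be $\alpha$-smooth, let $\gamma>\alpha/2$ and let $k=\lceil\gamma L_n\rceil$. There is a $c>0$ such that, for large $n$,*
$$\mathrm{TV}(\mathbb P_\nu,\mathbb P_\mu)\le n^{-c}\qquad\text{for all $\mu\in\mathcal M$ and }\nu\in[\mu]_k .$$

*Proof.* Let $R\ge2$ and $M_R(x)=\max_{|z|\le R}|q(x+z)|$. By Cauchy's estimate, the $j$th Taylor coefficient of $v\mapsto q(x-v)$ is at most $M_R(x)R^{-j}$ in absolute value. The terms with $j\le k$ integrate to zero against $\nu-\mu$, so
$$|q*\nu(x)-q*\mu(x)|\le2M_R(x)\sum_{j>k}R^{-j}\le2M_R(x)R^{-k}.$$
Since $q*\mu(x)\ge\min_{|v|\le1}q(x+v)$, we obtain $\chi^2(\nu*\mathcal D\,\|\,\mu*\mathcal D)\le4R^{-2k}\Lambda(R)$.

Choose $\alpha'\in(\alpha,2\gamma)$ and $R=k^{1/\alpha'}$. Pinsker's inequality and the bound $\mathrm{KL}\le\chi^2$ give
$$\mathrm{TV}(\mathbb P_\nu,\mathbb P_\mu)^2\le2Bn\,e^{Bk}k^{-2k/\alpha'}=n^{1-2\gamma/\alpha'+o(1)} .$$
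The exponent $1-2\gamma/\alpha'$ is negative. ∎

*Proof of Theorem 3.* Take $\gamma$ and $k$ as in Lemma 3, and let $g_n$ be any estimator. We may assume that it takes values in $[-1,1]$. Fix $\mu\in\mathcal M$, and let $m\in\mathcal M$ be the measure with quantile function
$$Q_m(u):=\mathbb E_\mu\,Q_{\mu_{g_n}}(u).$$

For $\nu\in[\mu]_k$, draw $Z_1,\dots,Z_n$ independently from $\nu$ and independently of the noise. Let $f_Z\in\mathcal F_1$ take the value $Z_{(i)}$ at $x_i$, where $Z_{(1)}\le\dots\le Z_{(n)}$. Since the $\xi_i$ are exchangeable, the multiset $\{f_Z(x_i)+\xi_i\}$ is distributed as an unordered sample from $\mathbb P_\nu$. Moreover,
$$\mathbb EW_1(\mu_{f_Z},\nu)=\int_{-1}^1\mathbb E|F_{\mu_{f_Z}}(t)-F_\nu(t)|\,dt\le n^{-1/2}.$$
As $W_p^p\le2^{p-1}W_1$ on $\mathcal M$, it follows that $\mathbb EW_p(\mu_{f_Z},\nu)\le2n^{-1/(2p)}$.

We now use (2), then Lemma 3, and then Jensen's inequality in $L^p(0,1)$:
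$$\begin{aligned}\sup_{f\in\mathcal F_1}\mathbb E\|f-g_n\|_p&\ge\mathbb E_\nu W_p(\nu,\mu_{g_n})-2n^{-1/(2p)}\\&\ge\mathbb E_\mu W_p(\nu,\mu_{g_n})-2n^{-c}-2n^{-1/(2p)}\\&\ge W_p(\nu,m)-2n^{-c}-2n^{-1/(2p)} .\end{aligned}$$
The measure $m$ does not depend on $\nu$. Taking the supremum over $\nu\in[\mu]_k$, and then over $\mu$, gives
$$\sup_{f\in\mathcal F_1}\mathbb E\|f-g_n\|_p\ge\rho_p(k)-2n^{-c}-2n^{-1/(2p)}=\frac{\kappa_p+o(1)}{\gamma L_n},$$
where the last step is Theorem 4. Let $\gamma\downarrow\alpha/2$. ∎

## 5. Conclusion

For the noise distributions of Corollary 1, the minimax constant factors into two parts. The noise determines how many moments can be learned, and the loss determines the radius of a moment class. The same proofs give the same constants for estimating a measure $\mu$ on $[-V,V]$ in $W_p$ from an i.i.d. sample of $\mu*\mathcal D$. Indeed, Section 4 works in that model, and for the upper bound one returns the image of $\hat m$ under $S^{-1}$.

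Several questions remain. We have evaluated $\kappa_p$ in closed form only for $p=1,2$. The formula $\pi(p+1)^{-1/p}$ fails for large $p$, and we do not know whether it holds for $1<p<2$. We also do not know whether one estimator can attain the exact constant for all $p$ at once. Finally, Theorem 2 is sharp over each class of $\alpha$-admissible distributions, but not for each member. For instance, bounded noise and Laplace noise are $\alpha$-admissible for every $\alpha$, so their risk is $o(1/L_n)$.

## Appendix A. Omitted proofs

### A.1 Proof of Theorem 4

For $k\ge2$, set
$$r:=k^{-1/4},\qquad b:=(1-r)k,\qquad\eta_k:=16k^2e^{-\sqrt k/2}.$$
Note that $b\sim k$ and that $\eta_k$ decays faster than any power of $k$. Let $\mathcal E_r$ be the closed filled ellipse with foci $\pm1$ and semi-axes $\cosh r$ and $\sinh r$.

**Lemma 4.** *Let $g$ be entire with $|g|\le 4kMe^{b\sinh r}$ on $\mathcal E_r$. Then $|\int g\,d(\nu-\mu)|\le M\eta_k$ for all $\mu\in\mathcal M$ and $\nu\in[\mu]_k$.*

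*Proof.* By Bernstein's theorem [Tre13, Theorem 8.2], some polynomial of degree at most $k$ approximates $g$ uniformly on $[-1,1]$ to within $2e^{-kr}(e^r-1)^{-1}\max_{\mathcal E_r}|g|$. Since $\sinh r\le r(1+r^2/5)$ for $0\le r\le1$, we have $b\sinh r-kr\le-kr^2/2=-\sqrt k/2$. The polynomial integrates to zero against $\nu-\mu$, which leaves an error of at most $16Mk^{5/4}e^{-\sqrt k/2}$. ∎

In Steps 1–3, $\mathcal N$ denotes an arbitrary moment class dilated by the factor $b$, so its members live on $I:=[-b,b]$. We fix $\nu_0\in\mathcal N$. Suppose that $H$ is entire and
$$|H(z)|\le C(1+|z|)e^{|\operatorname{Im}z|}. \tag{5}$$
For $t\in I$ and $z\in\mathcal E_r$ we have $1+|t-bz|\le4k$. Lemma 4, applied to $g(z)=H(t-bz)$, then gives
$$|H*\nu(t)-H*\nu_0(t)|\le C\eta_k\qquad(t\in I,\ \nu\in\mathcal N). \tag{6}$$
Any bound on the radius of $\mathcal N$ that is uniform over classes is a bound on $b\rho_p(k)$.

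**Step 1: upper bound for $p=1$.** Lemma 5 provides a function $H_1$ satisfying (5) with $\int|H_1-\mathbf 1_{[0,\infty)}|=\pi/2$. Put $G=H_1*\nu_0$. By (6), every $\nu\in\mathcal N$ satisfies
$$\int_I|G-F_\nu|\le\int_{\mathbb R}\big|(H_1-\mathbf 1_{[0,\infty)})*\nu\big|+Cb\eta_k\le\frac\pi2+Cb\eta_k .$$
The function $G$ need not be monotone, so we rearrange it, as in [CFG09]. Let $m$ be the image of the uniform distribution on $(0,1)$ under the nondecreasing function
$$Q(u):=-b+\int_I\mathbf 1\{G(t)<u\}\,dt .$$
The same formula with $F_\nu$ in place of $G$ gives $Q_\nu$. Hence
$$W_1(m,\nu)\le\int_I\int_0^1\big|\mathbf 1\{G(t)<u\}-\mathbf 1\{F_\nu(t)<u\}\big|\,du\,dt\le\int_I|G-F_\nu| .$$
This proves $\limsup k\rho_1(k)\le\pi/2$.

**Step 2: upper bound for $p=2$.** We construct a measure that dominates the whole class in the convex order. Let $U_\nu(t):=\int(t-x)_+\,d\nu(x)$. All members of $\mathcal N$ have the same mean $\bar x$, so all the $U_\nu$ equal $0$ for $t\le-b$ and $t-\bar x$ for $t\ge b$.

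Lemma 6 provides a function $H_2$ satisfying (5) with $H_2(x)\ge x_+$ and $\int(H_2(x)-x_+)\,dx=\pi^2/6$. Let $U$ be the greatest convex function on $\mathbb R$ such that
$$U\le H_2*\nu_0+C\eta_k\ \text{ on }I,\qquad U\le U_{\nu_0}\ \text{ outside }I,$$
where $C$ is the constant in (6) for $H_2$. Each $U_\nu$ with $\nu\in\mathcal N$ satisfies these constraints. Thus $U\ge U_\nu$, with equality outside $I$. It follows that $m:=U''$ is a probability measure on $I$ with mean $\bar x$ and $U_m=U$.

Equal means and $U_m\ge U_\nu$ say that $m$ dominates $\nu$ in the convex order. By Strassen's theorem [Str65], there are then $X\sim\nu$ and $Y\sim m$ with $\mathbb E[Y\mid X]=X$. Using $\int_I(t-x)_+\,dt=(b-x)^2/2$ for $x\in I$, we get
$$W_2^2(m,\nu)\le\mathbb E(Y-X)^2=\mathbb EY^2-\mathbb EX^2=2\int_I(U-U_\nu).$$
By (6), the right-hand side is at most
$$2\int_{\mathbb R}(H_2*\nu-U_\nu)+Cb\eta_k=\frac{\pi^2}{3}+Cb\eta_k .$$
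This proves $\limsup k\rho_2(k)\le\pi/\sqrt3$.

**Step 3: upper bound for large $p$.** Let $Q^+$ and $Q^-$ be the pointwise supremum and infimum of $Q_\nu$ over $\nu\in\mathcal N$. Both are nondecreasing. Let $m$ be the image of the uniform distribution under $(Q^++Q^-)/2$, and set $\Delta:=(Q^+-Q^-)/2\le b$. Then $W_p^p(m,\nu)\le\int_0^1\Delta^p$ for all $\nu\in\mathcal N$.

For $a\ge0$, the quantity $2\int_0^1(\Delta-a)_+$ is the area of the set
$$\{(t,u):Q^-(u)+a<t<Q^+(u)-a\}\subset I\times(0,1).$$
For each $(t,u)$ in this set there are $\nu,\nu'\in\mathcal N$ with $Q_\nu(u)<t-a$ and $Q_{\nu'}(u)>t+a$. Thus $F_{\nu'}(t+a)<u\le F_\nu(t-a)$.

Take $\Psi_a$, $J$ and $\varepsilon_a=C(1+a)^8e^{-a}$ from Lemma 7. That lemma and (6) give, uniformly in $a$,
$$\begin{aligned}F_\nu(t-a)&\le(\Psi_a+\varepsilon_aJ)*\nu_0(t)+C\eta_k,\\ F_{\nu'}(t+a)&\ge(\Psi_a-\varepsilon_aJ)*\nu_0(t)-C\eta_k .\end{aligned}$$
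For fixed $t$, the variable $u$ is therefore confined to an interval of length $2\varepsilon_aJ*\nu_0(t)+C\eta_k$. Since $J$ is integrable,
$$\int_0^1(\Delta-a)_+\le C(1+a)^8e^{-a}+Cb\eta_k .$$
For $p\ge2$, insert this into the identity $\Delta^p=p(p-1)\int_0^ba^{p-2}(\Delta-a)_+\,da$. We find
$$\int_0^1\Delta^p\le Cp^2\,\Gamma(p+7)+Cp\,b^p\eta_k .$$
Letting $k\to\infty$ and applying Stirling's formula gives
$$\limsup_{k\to\infty}k\rho_p(k)\le\big(Cp^2\,\Gamma(p+7)\big)^{1/p}=\frac pe+O(\log p). \tag{7}$$
Because $\rho_p(k)$ is nondecreasing in $p$, this limit superior is finite for every $p\ge1$.

**Step 4: existence of the limit.** We show that $k\rho_p(k)$ is almost increasing. Let $k\ge\max(p^4,2)$ and $k\le K\le k^2$. Set $s=b/K<1$, and let $\nu^s$ denote the dilation of $\nu$ by $s$.

Define $r'$ by $\sinh r'=s\sinh r$. Then $s\cosh r\le\cosh r'$, so $s\mathcal E_r\subset\mathcal E_{r'}$. For $z\in\mathcal E_r$ and $j\le K$, it follows that
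$$|T_j(sz)|\le e^{jr'}\le e^{K\sinh r'}=e^{b\sinh r}.$$
By Lemma 4, $d_K(\mu^s,\nu^s)\le k^2\eta_k$ for all $\nu\in[\mu]_k$. By Lemma 1, these measures $\nu^s$ lie in one $W_p$ ball of radius $\rho_p(K)+4(k^2\eta_k)^{1/p}$. Undoing the dilation gives
$$s\rho_p(k)\le\rho_p(K)+4(k^2\eta_k)^{1/p}.$$
Since $p\le k^{1/4}$, we have $4K(k^2\eta_k)^{1/p}\le64k^6e^{-k^{1/4}/2}\le Ck^{-1/4}$. Multiplying by $K$ thus yields
$$K\rho_p(K)\ge(1-k^{-1/4})\,k\rho_p(k)-Ck^{-1/4}.$$
Iterate along $k,k^2,k^4,\dots$, using $\sum_{j\ge0}k^{-2^j/4}\le Ck^{-1/4}$. We obtain
$$K\rho_p(K)\ge(1-Ck^{-1/4})\,k\rho_p(k)-Ck^{-1/4}\qquad\text{for all }K\ge k\ge\max(p^4,2). \tag{8}$$
Take the limit inferior in $K$ and then the limit superior in $k$. This shows that $\kappa_p$ exists.

**Step 5: the lattice lower bound.** Let $d=\lfloor\sqrt k\rfloor$ and $N=k+d+1$. The function
$$w(\phi):=4^d\binom{2d}{d}^{-1}\cos^{2d}(\phi/2)$$
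is a nonnegative trigonometric polynomial of degree $d$ with mean one. For $\theta\in[0,2\pi)$, set
$$\nu_\theta:=\frac1N\sum_{j=1}^Nw(\phi_j)\,\delta_{\sin\phi_j},\qquad\phi_j:=\theta+\frac{2\pi j}{N}.$$
For $0\le\ell\le k$, the trigonometric polynomial $w(\phi)\sin^\ell\phi$ has degree less than $N$. Its average over the points $\phi_j$ therefore equals its mean. Hence the $\nu_\theta$ are probability measures in a single moment class.

Fix $\delta\in(0,\pi/2)$ and take $k$ large. Let $\Gamma_\theta=\theta+(2\pi/N)\mathbb Z$ and $\Sigma_\theta=\sin(\Gamma_\theta\cap[-\delta,\delta])$. Since $\binom{2d}{d}\ge4^d/(2d+1)$, the mass of $\nu_\theta$ outside $\Sigma_\theta$ is at most $\zeta_k:=(2d+1)\cos^{2d}(\delta/2)$. Consequently, for any $m\in\mathcal M$,
$$W_p^p(m,\nu_\theta)\ge\int\operatorname{dist}(x,\Sigma_\theta)^p\,dm(x)-2^p\zeta_k .$$
Write the projection of $x$ onto $[-\sin\delta,\sin\delta]$ as $\sin\phi$ with $|\phi|\le\delta$. Then $\operatorname{dist}(x,\Sigma_\theta)\ge\cos\delta\cdot\operatorname{dist}(\phi,\Gamma_\theta)$. When $\theta$ is uniform, $\operatorname{dist}(\phi,\Gamma_\theta)$ is uniform on $[0,\pi/N]$. Averaging over $\theta$ gives
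$$\rho_p(k)^p\ge\frac1{p+1}\Big(\frac{\pi\cos\delta}{N}\Big)^p-2^p\zeta_k .$$
Now $N\sim k$ and $k^p\zeta_k\to0$. Letting $k\to\infty$ and then $\delta\to0$ proves $\kappa_p\ge\pi(p+1)^{-1/p}$. With Steps 1 and 2, this determines $\kappa_1$ and $\kappa_2$.

**Step 6: lower bound for large $p$.** Let $p\ge2$, $k=\lceil p^4\rceil$ and $s=p/k\le1/8$. Let $\varepsilon>0$ be the error of best uniform approximation to $\operatorname{sgn}$ on $[-1,-s]\cup[s,1]$ by polynomials of degree at most $k$.

By the Hahn–Banach and Riesz theorems, there is a signed measure $\sigma$ on this set, of total variation norm one, that annihilates these polynomials and has $\int\operatorname{sgn}\,d\sigma=\varepsilon$. The probability measures $2\sigma_+$ and $2\sigma_-$ lie in the same moment class, and their masses on $[s,1]$ differ by $\varepsilon$. Every coupling must move at least this much mass across the gap $(-s,s)$. Their distance is therefore at least $2s\varepsilon^{1/p}$, and
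$$k\rho_p(k)\ge p\,\varepsilon^{1/p}. \tag{9}$$

This approximation problem is studied in depth in [EY07], but a crude bound suffices here. By symmetry, a best polynomial $P$ may be taken odd. Then $P'(x)=P_1(x^2)$ for a polynomial $P_1$ of degree at most $k/2$. Markov's polynomial inequality, applied to $P-1$ on $[s,1]$, gives $|P_1|\le4k^2\varepsilon$ on $[s^2,1]$. By the extremal growth property of Chebyshev polynomials, for $|x|\le s$,
$$|P'(x)|\le4k^2\varepsilon\,T_{\lfloor k/2\rfloor}\Big(\frac{1+s^2}{1-s^2}\Big)\le4k^2\varepsilon\Big(\frac{1+s}{1-s}\Big)^{k/2}\le4k^2\varepsilon\,e^{p+1}.$$
Since $P(0)=0$, we get $1-\varepsilon\le P(s)\le4sk^2\varepsilon e^{p+1}$. Hence $\varepsilon\ge k^{-2}e^{-p-1}$, and (9) gives
$$k\rho_p(k)\ge\frac pe\,(ek^2)^{-1/p}=\frac pe-O(\log p).$$
As $k^{-1/4}\le1/p$, inequality (8) yields $\kappa_p\ge p/e-O(\log p)$. Together with (7), this completes the proof. ∎

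### A.2 Proof of Proposition 1

We use the elementary inequality
$$|u+v|^\alpha\le(1+\delta)|u|^\alpha+B_\delta|v|^\alpha\qquad(\delta>0). \tag{10}$$
It gives a sufficient condition for $\alpha$-smoothness. Suppose that $q$ is entire, that $0<a_2<2a_1$, and that for each $\alpha'>\alpha$,
$$|q(x+\mathrm iy)|\le Be^{-a_1|x|^\alpha+B|y|^{\alpha'}},\qquad q(x)\ge ce^{-a_2|x|^\alpha}. \tag{11}$$
By (10) with $\delta$ small, the integrand of $\Lambda(R)$ is at most $B\exp(BR^{\alpha'}-c|x|^\alpha)$. Hence $q$ is $\alpha$-smooth.

*Part 1.* The Gaussian satisfies condition (a). It also satisfies (11) with $\alpha=2$ and $a_1=a_2=1/(2\sigma^2)$.

*Part 2.* After rescaling, $\varphi(t)=e^{-|t|^\beta}$, so condition (b) holds. The density extends to the entire function
$$q(x+\mathrm iy)=\frac1{2\pi}\int e^{-\mathrm itx}u_y(t)\,dt,\qquad u_y(t):=e^{ty-|t|^\beta}.$$
Because $\beta>1$, the derivative $u_y'$ is absolutely continuous, and
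$$u_y''(t)=\big[(y-\beta\operatorname{sgn}(t)|t|^{\beta-1})^2-\beta(\beta-1)|t|^{\beta-2}\big]u_y(t).$$
The inequality $|ty|\le|t|^\beta/2+B|y|^\alpha$ shows that the $L^1$ norms of $u_y$ and $u_y''$ are at most $Be^{B|y|^\alpha}$. Two integrations by parts give
$$|q(x+\mathrm iy)|\le Be^{B|y|^\alpha}(1+|x|)^{-2}.$$
The stable density satisfies the classical lower bound $q(x)\ge c(1+|x|)^{-1-\beta}$ [BG60]. The integrand of $\Lambda(R)$ is therefore at most $Be^{BR^\alpha}(1+|x|)^{\beta-3}$, which is integrable since $\beta<2$.

*Part 3.* We start from a nonzero entire function $\psi$ such that, for some $c>0$ and every $\alpha'>\alpha$,
$$|\psi(x+\mathrm iy)|\le Be^{-c|x|^\alpha+B|y|^{\alpha'}}. \tag{12}$$
For $\alpha>1$, such a function exists even with $\alpha'=\alpha$. This is the nontriviality of the Gelfand–Shilov space $S_{1/\alpha}^{1-1/\alpha}$ [GS68, Chapter IV, §§2 and 8].

For $\alpha=1$, take $\psi(z)=\int_{\mathbb R} e^{\mathrm izt-\cosh t}\,dt$. Shifting the contour to $\operatorname{Im}t=\operatorname{sgn}x$ and using $\cos1>1/2$ gives
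$$|\psi(x+\mathrm iy)|\le e^{-|x|}\int_{\mathbb R} e^{|yt|-\frac12\cosh t}\,dt\le Ce^{-|x|+C|y|\log(2+|y|)},$$
which implies (12).

Let $q_0$ be the even part of $\psi(z)\overline{\psi(\bar z)}$. It is entire, nonzero and nonnegative on $\mathbb R$, and it satisfies (12). For small $\epsilon>0$, define $\mathcal D_\alpha$ by the symmetric entire density
$$q(z)\propto\int_{\mathbb R}q_0(z-t)\,e^{-\epsilon|t|^\alpha}\,dt .$$
By (10), there is a $B_0$ depending only on $\alpha$ such that
$$\tfrac34|x|^\alpha-B_0|x-t|^\alpha\le|t|^\alpha\le\tfrac54|x|^\alpha+B_0|x-t|^\alpha .$$
If $\epsilon B_0<c$, then (11) follows with $a_1=3\epsilon/4$ and $a_2=5\epsilon/4$. So $\mathcal D_\alpha$ is $\alpha$-smooth. The first bound in (11) also gives the exponential moment, and hence admissibility. ∎

## Appendix B. Supplemental lemmas

The first two lemmas are known. Lemma 5 is the classical best $L^1$ approximation to the sign function (see [Vaa85]), and Lemma 6 is a case of Littmann's extremal majorants [Lit06]. We include short proofs of the properties that we use.

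**Lemma 5.** *There is an entire function $H_1$, real on $\mathbb R$ and satisfying (5), with $\int_{\mathbb R}|H_1-\mathbf 1_{[0,\infty)}|=\pi/2$.*

*Proof.* Let
$$u(z):=\frac1z+2\sum_{j\ge1}\frac{(-1)^j}{z+j},\qquad G(z):=1-\frac{\sin\pi z}{\pi}\,u(z).$$
Then $G$ is entire. It is odd, because $u(z)-u(-z)=2\pi/\sin\pi z$. For $\operatorname{Re}z>0$ we have $u(z)=\int_0^\infty e^{-zt}\tanh(t/2)\,dt$, and integration by parts gives $|u(z)|\le1/|z|$. Hence $|G(z)|\le2e^{\pi|\operatorname{Im}z|}$ everywhere.

Since $\int_0^\infty|\sin\pi x|e^{-xt}\,dx=\pi\coth(t/2)/(\pi^2+t^2)$, we find
$$\int_{\mathbb R}|G-\operatorname{sgn}|=2\int_0^\infty\frac{dt}{\pi^2+t^2}=1 .$$
Take $H_1(z)=(1+G(z/\pi))/2$. ∎

**Lemma 6.** *There is an entire function $H_2$ satisfying (5), with $H_2(x)\ge x_+$ on $\mathbb R$ and $\int_{\mathbb R}(H_2(x)-x_+)\,dx=\pi^2/6$.*

*Proof.* Let
$$v(z):=\sum_{j\ge0}(z+j+\tfrac12)^{-2},\qquad P(z):=\frac{\cos^2\pi z}{\pi^2}\,(1-zv(z)).$$
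Then $P$ is entire, and the identity $v(z)+v(-z)=\pi^2/\cos^2\pi z$ gives $P(-z)=z+P(z)$.

Let $w(t)=(t/2)/\sinh(t/2)$, which decreases from $1$ to $0$ on $(0,\infty)$ and satisfies $1-w(t)\le t^2/24$. For $\operatorname{Re}z>0$ we have $v(z)=\int_0^\infty e^{-zt}w(t)\,dt$, so
$$1-zv(z)=z\int_0^\infty e^{-zt}(1-w(t))\,dt=-\int_0^\infty e^{-zt}w'(t)\,dt .$$
The last expression has modulus at most one. Thus $|P(z)|\le|z|+e^{2\pi|\operatorname{Im}z|}$ everywhere. The middle expression shows that the continuous function
$$E(x):=P(-x)-x_+=P(|x|)$$
is nonnegative and $O(x^{-2})$. It vanishes on $\mathbb Z+\frac12$.

By the Paley–Wiener–Schwartz theorem, the Fourier transform of $P$ is supported in $[-2\pi,2\pi]$. Since $(x_+)''=\delta_0$, the transform $\hat E(\omega)=\int E(x)e^{-\mathrm i\omega x}\,dx$ equals $\omega^{-2}$ for $|\omega|>2\pi$, and by continuity also for $|\omega|=2\pi$. Poisson summation gives
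$$0=\sum_{j\in\mathbb Z}E(j+\tfrac12)=\int E+2\sum_{\ell\ge1}\frac{(-1)^\ell}{4\pi^2\ell^2}=\int E-\frac1{24}.$$
Take $H_2(z)=2\pi P(-z/(2\pi))$. Its error integral is $(2\pi)^2/24=\pi^2/6$. ∎

The last lemma uses a power of the Fourier transform of the Kaiser window from signal processing.

**Lemma 7.** *Let $J(z):=(z-\sin z)/z^3$. For each $a\ge0$ there is an entire function $\Psi_a$ such that, with $\varepsilon_a=C(1+a)^8e^{-a}$,*
$$\mathbf 1\{y\ge a\}\le\Psi_a(y)+\varepsilon_aJ(y),\qquad\mathbf 1\{y\ge-a\}\ge\Psi_a(y)-\varepsilon_aJ(y)\qquad(y\in\mathbb R).$$
*The function $J$ is positive and integrable. Both $J$ and $\Psi_a$ satisfy (5) with a constant independent of $a$.*

*Proof.* The function $J$ is entire and satisfies (5), and $C^{-1}\le(1+|y|)^2J(y)\le C$ on $\mathbb R$. With $\operatorname{sinc}w=(\sin w)/w$, define
$$\Phi_a(z):=\operatorname{sinc}^4\Big(\tfrac14\sqrt{z^2-a^2}\Big).$$
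This is an even entire function, nonnegative on $\mathbb R$, with $|\Phi_a(z)|\le e^{|z|+a}$.

For $|x|\le1$ we have $\Phi_a(x)\ge C^{-1}(1+a)^{-4}e^a$. Indeed, for $a\ge2$ this follows from $\sqrt{a^2-x^2}\ge a-1$ and $\operatorname{sinc}(\mathrm it)=(\sinh t)/t$. For $a\le2$ it follows from $\Phi_a(x)\ge\operatorname{sinc}^4(1/4)$. On the other hand, for $x\ge a$,
$$\Phi_a(x)\le\min\{1,256(x^2-a^2)^{-2}\}\le C(1+a)^4(1+x)^{-4}.$$

Let $\Psi_a$ be the distribution function of the probability density proportional to $\Phi_a$. The two bounds give, for $y\ge a$,
$$\Psi_a(-y)=1-\Psi_a(y)\le C(1+a)^8e^{-a}(1+y)^{-3}\le\varepsilon_aJ(y).$$
Together with $0\le\Psi_a\le1$, this proves the two inequalities. Finally, $\Psi_a$ is entire of exponential type at most one and bounded by one on $\mathbb R$. The Phragmén–Lindelöf principle gives $|\Psi_a(z)|\le e^{|\operatorname{Im}z|}$. ∎
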